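\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\vol}{\mathrm{vol}_g}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Complex generalized spin-c Killing spinors in every signature]{Complex generalized spin-c Killing spinors\\ in every signature and without completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

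\begin{abstract}
A generalized spin-c Killing spinor is called mixed if its complex Killing function is neither globally real nor globally imaginary. We determine all dimensions and signatures in which mixed spinors occur: they exist precisely in dimensions two and three, and in odd dimensions with indefinite signature. We also strengthen the recent low-dimensional results of Carmona Jim\'enez, Gil-Garc\'ia and Shahbazi. We extend their classification from complete Riemannian surfaces to all Riemannian surfaces, and show that a mixed spinor on a Riemannian spin surface forces the metric to be incomplete and of constant curvature. In their three-dimensional rigidity theorem, we replace completeness of the characteristic vector field by a sharp condition on the Hausdorff measure of its incomplete orbits. Finally, we construct a geodesically complete Lorentzian three-manifold with a mixed spinor.
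\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this article is the following equation for a non-trivial spinor $\psi$ on a connected pseudo-Riemannian spin-c manifold $(M,g)$:
\begin{equation}\label{eq:K}
\nabla_X\psi=K\,X\cdot\psi,\qquad K=\tfrac12(\mu+i\alpha),\qquad \alpha,\mu\in C^\infty(M,\R).
\end{equation}
Following \cite{CGS}, we call $\psi$ a generalized Killing spinor with Killing function $i\mu-\alpha$. We say that $\psi$ is \emph{mixed} if $\alpha\not\equiv0$ and $\mu\not\equiv0$.

On Riemannian spin manifolds the equation was studied in \cite{Lich,BFGK,Rad}. In the Riemannian spin-c setting, Gro\ss e and Nakad \cite{GN}, building on Herzlich and Moroianu \cite{HM}, excluded mixed spinors in dimension at least four and conjectured the same in dimensions two and three. Carmona Jim\'enez, Gil-Garc\'ia and Shahbazi \cite{CGS} repaired a step of that proof and disproved the conjecture in both dimensions. They also classified the solutions on complete surfaces, and proved the conjecture on three-manifolds whose characteristic vector field is complete. Riemannian solutions with $\alpha\equiv0$ are studied under partial completeness assumptions in \cite{Car}. Lockman \cite{Loc} works in arbitrary signature, with a Killing function that is assumed to be real or imaginary.

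Our first result settles the question of Gro\ss e and Nakad in every signature.

\begin{thm}\label{thm:main}
Let $n=p+q\geq2$. There is a connected spin-c manifold of signature $(p,q)$ carrying a mixed generalized Killing spinor if and only if $n\leq3$, or $n$ is odd and $pq\neq0$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $n\geq3$, every generalized Killing spinor satisfies $\alpha\mu\equiv0$.
\item If $n\geq3$ and the auxiliary connection is flat, no generalized Killing spinor is mixed.
\item There is a geodesically complete Lorentzian three-manifold carrying a mixed spinor.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Dimension}&\textbf{Definite signature}&\textbf{Indefinite signature}\\\hline
$n=2$&Yes \cite{CGS}&Yes, even flat, complete and spin (Example~\ref{ex:mink})\\\hline
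$n=3$&Yes, but never complete \cite{CGS}&Yes, even complete (Proposition~\ref{prop:complete})\\\hline
$n\geq4$ even&No \cite{GN,CGS}&No (Proposition~\ref{prop:rigid})\\\hline
$n\geq5$ odd&No \cite{GN,CGS}&Yes (Proposition~\ref{prop:odd})\\\hline
\end{tabular}
\vspace{4pt}
\caption{Existence of mixed generalized spin-c Killing spinors.}
\end{table}

The Riemannian proof rests on the fact that $\alpha$ is locally constant where $\mu$ vanishes. This is false in indefinite signature, where each of $\alpha$ and $\mu$ can vanish on an open set without vanishing identically. We use instead the parallel subbundle of $T_\C M\oplus\C$ that annihilates $\psi$. In even dimensions its curvature yields a Gr\"onwall inequality, which prevents the solution from passing between $\{\alpha\neq0\}$ and $\{\mu\neq0\}$. In odd dimensions the passage can take place across a null hypersurface. We do not know whether complete mixed solutions exist in odd dimensions $n\geq5$.

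We then return to the Riemannian setting of \cite{CGS} and weaken its completeness hypotheses.

\begin{thm}\label{thm:surf}
Let $M$ be a connected oriented surface.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Pairs consisting of a Riemannian metric on $M$ and an isomorphism class of non-parallel generalized Killing spinors correspond bijectively, through \eqref{eq:data}, to the separated data of Definition~\ref{def:data}. In particular, near any point where the spinor is chiral, the metric is rotationally symmetric and the Killing function is non-zero and either real or imaginary.
\item If the spinor is mixed and the auxiliary connection is flat, then the metric has constant curvature and is incomplete.
\end{enumerate}
\end{thm}

Thus the incompleteness of the spin counterexample in \cite[Ex.~3.25]{CGS} is unavoidable, and no complete Riemannian spin manifold of dimension $n\geq2$ carries a mixed spinor.

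By \cite[Thm.~1.1]{CGS}, a Riemannian three-manifold carries a solution of \eqref{eq:K} exactly when it has a trans-Sasakian structure $(g,\varphi,\xi,\zeta)$ of type $(\alpha,\mu)$ with $\mu\zeta$ exact. The case $Z=\emptyset$ of our last result is \cite[Thm.~1.2]{CGS}.

\begin{thm}\label{thm:three}
Let $(M,g,\varphi,\xi,\zeta)$ be a connected trans-Sasakian three-manifold of type $(\alpha,\mu)$ with $\mu\zeta$ closed, and let $Z$ be the union of the incomplete orbits of $\xi$. If $Z$ has zero two-dimensional Hausdorff measure, then $\alpha\equiv0$ or $\mu\equiv0$. This is sharp: there is an example with $\mu\zeta$ exact, $\alpha\not\equiv0$ and $\mu\not\equiv0$ in which $Z$ is a properly embedded surface.
\end{thm}

Section~\ref{sec:pre} fixes conventions. Theorems~\ref{thm:surf} and~\ref{thm:three} are proved in Sections~\ref{sec:surf} and~\ref{sec:three}. Section~\ref{sec:rigid} contains the non-existence statements of Theorem~\ref{thm:main}, and Section~\ref{sec:ex} contains the constructions. These last two sections do not depend on Sections~\ref{sec:surf} and~\ref{sec:three}.

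\section{Preliminaries}\label{sec:pre}

Let $(M,g)$ be a connected spin-c manifold of dimension $n$, with $p$ positive and $q$ negative directions, and let $S$ be its bundle of irreducible complex spinors. We identify vectors with covectors, use the convention $X\cdot Y+Y\cdot X=2g(X,Y)$, and often omit the dot. The connection $\nabla$ on $S$ is induced by the Levi-Civita connection and a unitary auxiliary connection $A$. A solution $\psi$ of \eqref{eq:K} is parallel for the linear connection $\nabla_X-KX\cdot$, so it has no zeros.

Locally, $S$ has a parallel non-degenerate Hermitian form $\langle\cdot,\cdot\rangle$, linear in the first entry, for which real vectors are all self-adjoint or all skew-adjoint. If $n$ is even, forms of both kinds exist. If $g$ is Riemannian, we take the positive definite form, for which vectors are self-adjoint. The substitution:
\begin{equation}\label{eq:swap}
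(g,\ X\cdot,\ \mu,\ \alpha)\longmapsto(-g,\ iX\cdot,\ \alpha,\ -\mu)
\end{equation}
preserves \eqref{eq:K}, interchanges $p$ and $q$, and interchanges the two kinds of Hermitian form.

For an orthonormal frame $(e_j)$ with dual frame $(e^j)$, the spinorial Ricci identity reads $\sum_je^j\cdot R^S(e_j,X)=T(X)\cdot$. Here $T$ is a smooth complex endomorphism of $T_\C M$, which is real and symmetric when $A$ is flat. Differentiating \eqref{eq:K} gives:
\[
R^S(X,Y)\psi=\big(X(K)Y-Y(K)X+K^2(YX-XY)\big)\psi,
\]
and contracting we obtain, as in \cite[Lemma~3.1]{GN}:
\begin{equation}\label{eq:ricci}
\big(T(X)+2(n-1)K^2X\big)\cdot\psi+X\cdot\dd K\cdot\psi=(2-n)X(K)\psi.
\end{equation}

Our examples use the conformal mechanism behind the warped products of \cite{BFGK,Rad}.

\begin{lemma}\label{lem:conf}
Let $\hat\psi$ be parallel for $\hat g$, and put $g=e^{2f}\hat g$ and $\psi=e^{f/2}\hat\psi$. If $\dd f\cdot\psi=2K\psi$ for the Clifford multiplication of $g$, then $\psi$ solves \eqref{eq:K} on $(M,g)$.
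\end{lemma}

\begin{proof}
Under the usual identification of the spinor bundles, $\nabla_X=\hat\nabla_X+\frac12X\cdot\dd f-\frac12X(f)$. Hence $\nabla_X\psi=\frac12X\cdot\dd f\cdot\psi$.
\end{proof}

\section{Generalized Killing spinors on arbitrary Riemannian surfaces}\label{sec:surf}

\subsection{The real triple}

Let $(M,g)$ be an oriented Riemannian surface with complex structure $J$, and set $\nu=-ie_1e_2$ for a positive orthonormal frame. To a nowhere vanishing spinor we associate:
\[
N=\langle\psi,\psi\rangle,\qquad s=\langle\nu\psi,\psi\rangle,\qquad w(X)=\langle X\psi,\psi\rangle.
\]
Fiberwise, $\psi\mapsto(w,s)$ is the Hopf map $\C^2\to\R^3$. Thus $|w|^2=N^2-s^2$, and $\psi$ is chiral exactly where $w=0$. The system below is that of \cite[Prop.~3.6]{CGS}, with $w=4v$.

\begin{lemma}\label{lem:hopf}
Isomorphism classes of generalized Killing spinors with Killing function $i\mu-\alpha$ correspond bijectively to triples $(N,s,w)$ with $N>0$, $|w|^2=N^2-s^2$ and:
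\begin{equation}\label{eq:triple}
\dd N=\mu w,\qquad\dd s=\alpha*w,\qquad\nabla w=\mu Ng+\alpha s\vol.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:K} implies \eqref{eq:triple}, because $XY=g(X,Y)+i\vol(X,Y)\nu$ and $\nu X=iJX$. Conversely, take any spin-c spinor bundle $S_0$, and let $\ell\subset S_0$ be the eigenline of $w+s\nu$ with eigenvalue $N$. The tautological section $\psi$ of $S_0\otimes\ell^*$, scaled so that $|\psi|^2=N$, has the given triple. For any auxiliary connection, \eqref{eq:triple} says that $\nabla_X\psi-KX\psi$ lies in the kernel $i\R\psi$ of the differential of the Hopf map. Exactly one auxiliary connection therefore gives \eqref{eq:K}. Finally, two spinor bundles differ by a Hermitian line bundle, and two spinors with the same triple differ by a unit section of it.
\end{proof}

\subsection{The classification}

\begin{definition}\label{def:data}
\emph{Separated data} on $M$ consist of a complex structure compatible with the orientation, a meromorphic one-form $\Theta$ without zeros, and smooth real functions $N>0$ and $s$, not both constant, such that:
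\begin{enumerate}[label=\textup{(\alph*)}]
\item Away from the poles, $N>|s|$ and $\dd N\wedge\Re\Theta=\dd s\wedge\Im\Theta=0$.
\item Each pole is the center of a holomorphic coordinate $z$ in which $\Theta=c\,\dd z/z$ and $N^2-s^2=|z|^2G(|z|^2)$, with $G$ smooth and positive. On this chart, either $c$ is real and $s$ is constant, or $c$ is imaginary and $N$ is constant.
\end{enumerate}
\end{definition}

Away from the poles we write $\Theta=\dd x+i\dd y$ locally, so that $N=N(x)$ and $s=s(y)$, and we set:
\begin{equation}\label{eq:data}
g=(N^2-s^2)|\Theta|^2,\qquad w=(N^2-s^2)\Re\Theta,\qquad\mu=\frac{N'}{N^2-s^2},\qquad\alpha=\frac{s'}{N^2-s^2}.
\end{equation}
This is the normal form of \cite[Thm.~3.9]{CGS}. The new point is that (b) holds without any global assumption.

\begin{proof}[Proof of Theorem~\ref{thm:surf}\textup{(i)}]
Let $\psi$ be a non-parallel solution. By \eqref{eq:triple}, $w^\sharp$ is conformal, so locally $w^\sharp=\vartheta\partial_z+\bar\vartheta\partial_{\bar z}$ with $\vartheta$ holomorphic. It does not vanish identically, since otherwise $|s|=N$ and \eqref{eq:triple} gives $K\equiv0$. Put $\Theta=\dd z/\vartheta$. Then (a) and \eqref{eq:data} follow from Lemma~\ref{lem:hopf}. In particular, $s$ is invariant under $w^\sharp$ and $N$ is invariant under $Jw^\sharp$.

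Suppose that $\vartheta=az^k+\cdots$ with $a\neq0$ and $k\geq2$. If the Taylor series of $s$ at $z=0$ is not constant, its lowest non-constant homogeneous part $H$ satisfies:
\[
(az^k\partial_z+\bar a\bar z^k\partial_{\bar z})H=0.
\]
Let $j$ be the degree of $H$ in $z$. Since $H$ is real, $j\geq1$. The first summand has degree $j+k-1>j$ in $z$ and the second has degree at most $j$, a contradiction. Hence $s$ has constant Taylor series. So does $N$, by the same argument with $ia$ in place of $a$. This is impossible, because $N^2-s^2=|w|^2$ vanishes to order exactly $2k$.

Every pole is therefore simple, and $\Theta=c\,\dd z/z$ in a suitable coordinate disk. The flows of $w^\sharp$ and $Jw^\sharp$ are $z\mapsto e^{t/c}z$ and $z\mapsto e^{it/c}z$. If $\Re c\neq0$, every orbit of the first tends to $0$ in one time direction, so $s$ is constant on the disk. Likewise, $N$ is constant if $\Im c\neq0$. They cannot both be constant, so $c$ is real or imaginary, and the other function is rotationally invariant. Then $(N^2-s^2)/|z|^2$ is smooth, positive and rotationally invariant, which proves (b).

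Conversely, consider separated data. Away from the poles $w^\sharp=\partial_x$, so that:
\[
\nabla w=\tfrac12\mathcal L_{\partial_x}g+\tfrac12\dd w=\mu Ng+\alpha s\vol,
\]
and the other equations in \eqref{eq:triple} are immediate. By (b), $g$ and $w$ extend smoothly across the poles, and $g$ remains positive definite. Put $\varrho=|z|^2$. If $c$ is real, then $w=\frac c2G\,\dd\varrho$, so $\alpha=0$ and $\mu=2N_\varrho/(cG)$. If $c=ic'$, then $*w=\frac{c'}2G\,\dd\varrho$, so $\mu=0$ and $\alpha=2s_\varrho/(c'G)$. These functions are smooth and non-zero at the pole. Hence \eqref{eq:triple} holds on $M$, and Lemma~\ref{lem:hopf} applies.
\end{proof}

A complete solution has at most two chiral points \cite[Prop.~3.15]{CGS}. In general there is no bound: remove two non-chiral points from a solution on the sphere and pass to the universal cover.

\subsection{Spin surfaces}

We use three results of \cite{CGS}. In the coordinates $(x,y)$, the auxiliary connection form is $i(Ns'\dd x+sN'\dd y)/(N^2-s^2)$ \cite[Thm.~3.9]{CGS}. A complete mixed solution has no chiral points \cite[Prop.~3.15]{CGS}. On its universal cover, $(x,y)$ are global coordinates with range $I\times\R$, where $I$ is an open interval \cite[Prop.~3.12]{CGS}.

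\begin{proof}[Proof of Theorem~\ref{thm:surf}\textup{(ii)}]
On a coordinate rectangle, flatness of $A$ means:
\begin{equation}\label{eq:flat}
(N^2-s^2)(sN''-Ns'')=2Ns(N'^2+s'^2).
\end{equation}
For fixed $x$ this is a regular analytic differential equation for $s(y)$, so $s$ is analytic. The non-chiral locus is connected and $\alpha\not\equiv0$, so $s$ is non-constant on every rectangle. Fixing $y$ with $s(y)\neq0$, we find in the same way that $N$ is analytic and non-constant.

Where $N'ss'\neq0$, write $N'^2=P(r_1)$ and $s'^2=-Q(r_2)$, with $r_1=N^2$ and $r_2=s^2$. Then \eqref{eq:flat} becomes:
\[
(r_1-r_2)\big(P'(r_1)+Q'(r_2)\big)=2\big(P(r_1)-Q(r_2)\big).
\]
Differentiating twice in either variable gives $P'''=Q'''=0$. The identity is therefore polynomial, and setting $r_1=r_2$ gives $P=Q$. By analyticity, on the whole non-chiral locus:
\[
N'^2=P(N^2),\qquad s'^2=-P(s^2),\qquad P(r)=ar^2+br+c.
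\]
These equations give $(\partial_x^2+\partial_y^2)\log(N^2-s^2)=2a(N^2-s^2)$. Hence $g$ has constant curvature $-a$.

Suppose that $g$ is complete, and work on $I\times\R$. Put $m=\sup|s|>0$, so that $N\geq m$. Since $s$ is defined on $\R$ and is not constant, $P(m^2)=0$ and $P<0$ just below $m^2$. Also $P(N(x_0)^2)>0$ for some $x_0$. As $\deg P\leq2$, it follows that $P'(m^2)>0$ and that $P>0$ on $(m^2,N(x_0)^2]$. The root being simple, $|s|$ attains the value $m$. For the same reason, the solution $N$ decreases from $N(x_0)$ to $m$ within a bounded interval of values of $x$. This interval lies in $I$, because a finite end of $I$ at which $N$ stays bounded would give a divergent curve of finite length. Thus $N=|s|$ at some point, a contradiction.
\end{proof}

\section{Trans-Sasakian three-manifolds with incomplete orbits}\label{sec:three}

Recall that the fundamental two-form $\omega$ of a trans-Sasakian three-manifold satisfies $\iota_\xi\omega=0$, $\dd\zeta=-2\alpha\omega$ and $\dd\omega=2\mu\zeta\wedge\omega$, and that $\zeta\wedge\omega$ has no zeros. As in \cite[\S4.3]{CGS}, the equations $\dd(\mu\zeta)=0$ and $\dd^2\zeta=0$ give:
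\[
\alpha\mu=0,\qquad\dd\mu\wedge\zeta=0,\qquad\xi(\alpha)=0,\qquad\mathcal L_\xi\zeta=0.
\]

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The set $M\setminus Z$ is dense. Let $a,b\notin Z$ lie in a convex chart. Radial projection from $a$ is locally Lipschitz away from $a$, so almost every ray from $a$ misses $Z$, and likewise for $b$. Hence some broken line joins $a$ to $b$ in $M\setminus Z$. Since $M$ is connected, any two points of $M\setminus Z$ are joined in $M\setminus Z$ by a piecewise smooth path.

Assume $\alpha\not\equiv0$ and choose $a\notin Z$ with $\alpha(a)\neq0$. Let $c\colon[0,1]\to M\setminus Z$ be such a path from $a$ to an arbitrary point $b\notin Z$. Denoting by $\Phi$ the flow of $\xi$, set:
\[
\tilde c(u)=\Phi_{\tau(u)}(c(u)),\qquad\tau(u)=\int_u^1\zeta(\dot c).
\]
This path is well defined because $c$ avoids $Z$. It is tangent to $\ker\zeta$ because $\Phi$ preserves $\zeta$, so $\mu$ is constant along it. It starts on the orbit of $a$, where $\alpha\neq0$ and thus $\mu=0$, and it ends at $b$. Hence $\mu(b)=0$, and $\mu\equiv0$ by density.

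For sharpness we place the local model of \cite[\S4.2]{CGS} on a double cover. Let $\Sigma$ be the double cover of the punctured $(x,y)$-plane, with polar angle in $\R/4\pi\mathbb Z$. Put $F=e^{1/x}$ on the sector $(\pi/2,3\pi/2)$ and $G=e^{-1/y}$ on the sector $(2\pi,3\pi)$, and extend both by zero. These functions are smooth and have disjoint supports. On $\Sigma\times\R$, set:
\[
\zeta=\dd y+F\dd z,\qquad g=e^{2G}(\dd x^2+\dd z^2)+\zeta^2,\qquad\xi=\partial_y.
\]
Near each point one of $F$ and $G$ vanishes identically. By \cite[\S4.2]{CGS}, the structure is therefore trans-Sasakian of type $(-\frac12F_x,G_y)$, and $\mu\zeta=\dd G$. An orbit of $\xi$ is incomplete exactly when it lies over $x=0$.
\end{proof}

\section{Generalized Killing spinors in arbitrary signature}\label{sec:rigid}

\subsection{Pointwise identities}

We work locally, with a Hermitian form for which vectors are self-adjoint. As in \cite{HM,GN}, define complex $j$-forms by $\omega_j(B)=\langle B\cdot\psi,\psi\rangle$ for $B\in\wedge^jTM$. Put $c_j=\mu$ for $j$ even and $c_j=-i\alpha$ for $j$ odd. From $XB=X\wedge B+\iota_XB$ and $BX=(-1)^j(X\wedge B-\iota_XB)$ we obtain:
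\[
\nabla_X\omega_j=c_j\,\iota_X\omega_{j+1}+c_{j-1}\,X\wedge\omega_{j-1}.
\]
With $\delta=\sum_l\iota_{e^l}\nabla_{e_l}$, it follows that $\dd\omega_j=(j+1)c_j\omega_{j+1}$ and $\delta\omega_j=(n-j+1)c_{j-1}\omega_{j-1}$ for $0\leq j\leq n$. The identities $\dd^2=0$ and $\delta^2=0$ now give:
\begin{align}
\dd c_{j-1}\wedge\omega_j&=(j+1)\,i\alpha\mu\,\omega_{j+1},&&1\leq j\leq n,\label{eq:dd}\\
\iota_{\dd c_j}\omega_j&=(n-j+1)\,i\alpha\mu\,\omega_{j-1},&&1\leq j\leq n-1.\label{eq:deldel}
\end{align}
We also use the rank-one operator $\Psi=\langle\cdot,\psi\rangle\psi$, which satisfies $\operatorname{tr}(B\Psi)=\langle B\psi,\psi\rangle$. The next lemma is Theorem~\ref{thm:main}(i). Its Riemannian case is in \cite[App.~A]{CGS}.

\begin{lemma}\label{lem:ab}
If $n\geq3$, then $\alpha\mu\equiv0$.
\end{lemma}

\begin{proof}
By \eqref{eq:swap} we may assume that vectors are self-adjoint. Suppose that $\alpha\mu\neq0$ on an open set. We first show that $\omega_0=0$ there.

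If $n\geq4$, then \eqref{eq:deldel} exhibits $\omega_{n-4}$ as a multiple of $\iota_{\dd c_{n-3}}\iota_{\dd c_{n-2}}\iota_{\dd c_{n-1}}\omega_{n-1}$. This vanishes because $c_{n-3}=c_{n-1}$, and descending with \eqref{eq:deldel} gives $\omega_0=0$. If $n=3$, then $\omega_2$ is a constant multiple of $*\omega_1$. So \eqref{eq:deldel} makes $\omega_1$ a multiple of $\iota_{\dd\mu}*\omega_1$, and $g(\omega_1,\omega_1)=0$. As $\Psi=\frac12(\omega_0+\omega_1)$ has determinant zero, $\omega_0^2=g(\omega_1,\omega_1)=0$.

Now $\dd\omega_j=(j+1)c_j\omega_{j+1}$ shows that every $\omega_j$ vanishes. Then $\Psi=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:eigen}
Let $n\geq4$. If vectors are self-adjoint, then $\dd\alpha\cdot\psi\in i\R\psi$ on any open set where $\mu=0$. If $n$ is even, then $\dd\mu\cdot\psi\in\R\psi$ on any open set where $\alpha=0$.
\end{lemma}

\begin{proof}
The second claim follows from the first by \eqref{eq:swap}. For the first, put $k=\dd\alpha$ and consider a point where $k\neq0$. By \eqref{eq:dd} and \eqref{eq:deldel}, $k\wedge\omega_j=0$ for even $j\geq2$, and $\iota_k\omega_j=0$ for odd $j\leq n-1$.

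The products of distinct vectors of an orthonormal frame form a trace-orthogonal basis of $\operatorname{End}(S)$, provided that we keep only those of degree at most $(n-1)/2$ when $n$ is odd. For such a product $B$, the anticommutator $\{k,B\}$ equals $2k\wedge B$ in even degree and $2\iota_kB$ in odd degree. Hence $\operatorname{tr}(B\{k,\Psi\})=\langle\{k,B\}\psi,\psi\rangle$ vanishes unless $B$ is a vector, in which case it equals $2g(k,B)\omega_0$. With $d=\operatorname{rank}S\geq4$, this means:
\[
k\Psi+\Psi k=\tfrac2d\,\omega_0k.
\]
Applying both sides to $\psi$ gives $(1-\frac2d)\omega_0\,k\psi=-\langle k\psi,\psi\rangle\psi$. If $\omega_0\neq0$, then $\psi$ is an eigenvector of $k$, so $k\Psi+\Psi k$ has rank at most one. But a non-zero vector acts with rank at least $d/2\geq2$. Thus $\omega_0=0$, and $\langle\chi,\psi\rangle k\psi+\langle\chi,k\psi\rangle\psi=0$ for every spinor $\chi$. It follows that $k\psi=\lambda\psi$ with $\lambda+\bar\lambda=0$.
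\end{proof}

This recovers the theorem of \cite{HM,GN} for definite $g$ and $n\geq4$. By \eqref{eq:swap} we may take $g$ Riemannian, so that $\dd\alpha$ is self-adjoint for a definite form. Lemmas~\ref{lem:ab} and~\ref{lem:eigen} then give $\dd\alpha=0$ on $\{\alpha\neq0\}$. Hence $\alpha$ is constant, and $\psi$ is not mixed.

\subsection{The annihilator of the spinor}

On $E=T_\C M\oplus\C$, consider the bilinear form $((W,r),(W',r'))=g(W,W')-rr'$ and the metric connection:
\[
\cD_X(W,r)=\big(\nabla_XW-2KrX,\ X(r)-2Kg(X,W)\big).
\]
We regard $r$ as a linear functional on $E$. For $x=(W,r)$, put $x*\psi=W\psi-r\psi$. Equation \eqref{eq:K} gives:
\[
(\nabla_X+KX\cdot)(x*\psi)=(\cD_Xx)*\psi.
\]
Therefore $\cN=\{x\in E\mid x*\psi=0\}$ is a $\cD$-parallel subbundle of $E$, and it is isotropic by the Clifford relation. This is a complex analog of the null distribution attached to a parallel spin tractor by Lischewski \cite{Lis}. For constant $K$, the connection $\cD$ is the one underlying the cone construction of \cite{Bar}.

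Call a point a \emph{$\mu$-point} if $W\psi=\psi$ for some real vector $W$ at that point, and an \emph{$\alpha$-point} if $W'\psi=i\psi$ for some real vector $W'$. No point is of both kinds, since this would give $g(W,W')=i$. The substitution \eqref{eq:swap} interchanges the two kinds.

\begin{prop}\label{prop:key}
Assume that $n\geq4$ is even, or that $n\geq3$ and $A$ is flat. Let $\gamma\colon[0,1]\to M$ be a smooth path with $\alpha\circ\gamma=0$ and $\mu(\gamma(0))=0$. If $\gamma(0)$ is not a $\mu$-point, then $\mu\circ\gamma=0$.
\end{prop}

\begin{proof}
On an interval where $K\circ\gamma=0$ the spinor is parallel along $\gamma$, so the property of being a $\mu$-point is preserved. It therefore suffices to prove that $\mu\circ\gamma$ vanishes near $0$. We use auxiliary norms, write $C$ for constants, and put $k=\dd\mu$.

\emph{Step 1: reduction to an inequality.} Along $\gamma$ the connection $\cD$ is real. So $\cN$, $\overline\cN$, and all bundles obtained from them by sums, intersections and orthogonal complements are parallel along $\gamma$. We call them \emph{natural}. One of them is $L=\cN\cap\overline\cN$, and the hypothesis on $\gamma(0)$ says that $r|_L=0$ there.

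For a natural bundle $P$, choose a parallel frame $x_a=(W_a,r_a)$ along $\gamma$ and put $\tau_P=\sum_a|r_a|$. Then $|r(x)|\leq C|x|\tau_P$ for $x\in P$. Moreover, $\dot r_a=\mu\,g(\dot\gamma,W_a)$ and $\dot\mu=k(\dot\gamma)$. By Gr\"onwall's lemma, it is enough to find a natural $P$ such that:
\begin{equation}\label{eq:goal}
\tau_P(0)=0,\qquad|k|\leq C\tau_P\quad\text{near }0.
\end{equation}
The inequality only needs to be checked at points where $k\neq0$. Near such a point $\{\mu\neq0\}$ is dense, so $\alpha$ vanishes identically there by Lemma~\ref{lem:ab}.

\emph{Step 2: the Ricci identity.} At such a point $k\psi=\lambda\psi$ with $\lambda$ real, that is, $(k,\lambda)\in L$. In even dimensions this is Lemma~\ref{lem:eigen}. If $A$ is flat, it follows by contracting \eqref{eq:ricci}, which gives $(n-1)k\psi=-(\operatorname{tr}T+2n(n-1)K^2)\psi$. Since $\psi$ has no zeros, $\lambda$ is bounded. Equation \eqref{eq:ricci} now says:
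\[
\Big(T(X)+\big(2(n-1)K^2+\tfrac\lambda2\big)X,\ \tfrac{2-n}2k(X)\Big)\in\cN.
\]
Hence $|k|\leq C\tau_\cN$. If $A$ is flat, this element is real for real $X$, so it lies in $L$ and \eqref{eq:goal} holds with $P=L$. From now on $n$ is even. We may assume that $\tau_\cN(0)\neq0$, since otherwise $P=\cN$ works.

\emph{Step 3: natural bundles of rank at least two.} At a point where $k\neq0$, the curvature of $\cD$ is:
\begin{equation}\label{eq:curv}
\cR(X,Y)(W,r)=\Big(\hat R(X,Y)W-r\big(k(X)Y-k(Y)X\big),\ k(Y)g(X,W)-k(X)g(Y,W)\Big),
\end{equation}
where $\hat R(X,Y)W=R(X,Y)W+\mu^2(g(Y,W)X-g(X,W)Y)$ is an algebraic curvature tensor. The operators $\cR(X,Y)$ are real and skew, and they preserve $\cN$. So they preserve every natural bundle $P$, and the second component of \eqref{eq:curv} gives $|k\wedge W_a|\leq C\tau_P$.

If $P$ has rank at least two and $\tau_P(0)=0$, then $W_1$ and $W_2$ are linearly independent near $0$, and \eqref{eq:goal} follows. This settles the case $\operatorname{rank}L\geq2$. If $L=0$, then $k=0$ along $\gamma$ by Step 2. We may thus assume that $L$ has rank one.

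\emph{Step 4: the role of parity.} There is a natural bundle $P$ with:
\[
P\perp\cN,\qquad P\cap\cN=L,\qquad\operatorname{rank}P\geq2.
\]
Indeed, $\overline\cN\cap\cN^\perp$ contains $L$ and has the first two properties, so it works unless it equals $L$. If it equals $L$, then by conjugation $\cN\cap\overline\cN{}^\perp=L$, and $P=(\cN+\overline\cN)^\perp$ has the first two properties. Its rank $n+2-2\operatorname{rank}\cN$ is positive and even, hence at least two.

By Step 3 we may assume that $\tau_P(0)\neq0$. Choose parallel sections $z_1=(Z_1,r_1)$ of $\cN$ and $z_2=(Z_2,r_2)$ of $P$ with $r_1r_2\neq0$ near $0$. Put $V=r_1Z_2-r_2Z_1$. At a point where $k\neq0$, the orthogonality relations give:
\[
g(Z_1,Z_2)=r_1r_2,\qquad k(Z_j)=\lambda r_j,\qquad k(V)=0,\qquad(\cR(X,Y)z_1,z_2)=0.
\]
By \eqref{eq:curv} and the pair symmetry of $\hat R$, the last identity is equivalent to $\hat R(Z_1,Z_2)X=k(X)V-g(X,V)k$. The Bianchi identity reads $\hat R(Z_1,X)Z_2-\hat R(Z_2,X)Z_1=\hat R(Z_1,Z_2)X$. Substituting these into \eqref{eq:curv}, we find:
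\[
\cR(Z_1,X)z_2-\cR(Z_2,X)z_1=-g(X,V)\,(k,\lambda).
\]
The first term lies in $P$ and the other two lie in $\cN$. Hence $\cR(Z_1,X)z_2\in L$. By \eqref{eq:curv}, its second component is:
\[
r_1r_2\,k(X)-\lambda r_1\,g(X,Z_2).
\]
This quantity and $\lambda=r(k,\lambda)$ are both bounded by a multiple of $\tau_L$ for bounded $X$. Since $r_1r_2$ is bounded away from zero near $0$, we get $|k|\leq C\tau_L$. So \eqref{eq:goal} holds for $L$.
\end{proof}

\subsection{Non-existence of mixed spinors}

The sets $\{\alpha\neq0\}$ and $\{\mu\neq0\}$ could alternate along a Cantor set, so one more argument is needed.

\begin{prop}\label{prop:rigid}
If $n\geq4$ is even, or if $n\geq3$ and $A$ is flat, then $\alpha\equiv0$ or $\mu\equiv0$.
\end{prop}

\begin{proof}
Otherwise there is a smooth path $\gamma\colon[0,1]\to M$ for which the disjoint open sets $I_\alpha=\{\alpha\circ\gamma\neq0\}$ and $I_\mu=\{\mu\circ\gamma\neq0\}$ are both non-empty. Put $F=\overline{I_\alpha}\cap\overline{I_\mu}$, and note that $K\circ\gamma=0$ on $F$. By \eqref{eq:swap}, Proposition~\ref{prop:key} also holds with $\alpha$ and $\mu$ interchanged.

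We claim that an interval disjoint from $F$ cannot meet both $I_\alpha$ and $I_\mu$. If it did, it would contain distinct points $s_1\in\overline{I_\alpha}$ and $s_2\in\overline{I_\mu}$ with $K\circ\gamma=0$ on the closed interval between them. Near $s_2$ we have $\alpha\circ\gamma\equiv0$ and $\mu\circ\gamma\not\equiv0$, so $\gamma(s_2)$ is a $\mu$-point by Proposition~\ref{prop:key}. Likewise, $\gamma(s_1)$ is an $\alpha$-point. This is impossible, as $\psi$ is parallel between them. In particular, $F\neq\emptyset$.

Let $d_0$, $d_\mu$ and $d_\alpha$ be the dimensions of the spaces of real solutions $W$, or $(W,r)$, of the equations:
\[
W\psi=0,\qquad W\psi=r\psi,\qquad W\psi=ir\psi.
\]
These functions are upper semicontinuous, and the $\mu$-points are those where $d_\mu>d_0$. Choose $s_0\in F$ minimizing $d_0+d_\mu+d_\alpha$ on $F$. All three functions are then constant on $F\cap I$, for some interval neighborhood $I$ of $s_0$. By \eqref{eq:swap} we may assume that $\gamma(s_0)$ is not a $\mu$-point. Then $\gamma(F\cap I)$ contains no $\mu$-point.

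Pick $s\in I_\mu\cap I$, and let $s'$ be the point of $F$ between $s$ and $s_0$ that is nearest to $s$. By the claim, $\alpha\circ\gamma=0$ between $s'$ and $s$. Proposition~\ref{prop:key}, applied starting from $s'$, gives $\mu(\gamma(s))=0$, a contradiction.
\end{proof}

\section{The counterexamples}\label{sec:ex}

Mixed spinors in definite signature, for $n=2$ and $n=3$, are given in \cite[Ex.~3.25 and \S4.2]{CGS}. This section supplies the remaining examples and completes the proof of Theorem~\ref{thm:main}.

\begin{example}\label{ex:mink}
On $\R^2$ with $g=\dd u\,\dd v$ and the trivial spin connection, let $\partial_u$ and $\partial_v$ act as $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. As in the Euclidean example of \cite{CGS}, we use principal square roots. The spinor $\psi=(\sqrt{u+i},\sqrt{v+i})$ solves \eqref{eq:K} with $2K=(\sqrt{u+i}\sqrt{v+i})^{-1}$. At $u=v=1$ we have $\alpha\mu\neq0$.
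\end{example}

\subsection{Indefinite signature in odd dimensions}

In dimension $n=2m+1$, an isotropic subbundle $\cN_0\subset T^*_\C M$ of rank $m$ annihilates a line bundle $\ell\subset S$ of pure spinors. Covectors orthogonal to $\cN_0$ preserve $\ell$.

\begin{lemma}\label{lem:glue}
Let $M$ be contractible, and let $K$ and $\cN_0$ be smooth on $M$. Suppose that, near each point of a dense open set, some section of $\ell$ solves \eqref{eq:K} for some auxiliary connection. Then the same holds globally on $M$.
\end{lemma}

\begin{proof}
Let $\nabla^0$ be the spin connection and $\psi_0$ a nowhere vanishing section of $\ell$. A local solution $e^\chi\psi_0$ for $\nabla^0+i\beta$, with $\beta$ real, gives $\nabla^0_X\psi_0-KX\psi_0=-(\dd\chi+i\beta)(X)\psi_0$. By density, $\nabla^0_X\psi_0-KX\psi_0=\varpi(X)\psi_0$ on $M$, where $\varpi$ is smooth and $\Re\varpi$ is closed. Write $\Re\varpi=-\dd\chi_0$. Then $e^{\chi_0}\psi_0$ solves \eqref{eq:K} for $\nabla^0-i\Im\varpi$.
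\end{proof}

\begin{prop}\label{prop:odd}
If $n=p+q=2m+1$ and $pq\neq0$, there is a contractible spin-c manifold of signature $(p,q)$ carrying a mixed spinor.
\end{prop}

\begin{proof}
By \eqref{eq:swap} we may assume that $p$ is even, so that $p\geq2$ and $q$ is odd. We attach a warped product with $\alpha\neq0$ to a flat half-space along a null hypersurface. We then create a region with $\mu\neq0$ inside the flat part.

\emph{Step 1: the warped product.} Let $z=\sigma+i\theta\in\C$ and $w\in\C^{m-1}$, where $|w|^2$ denotes a Hermitian form of real signature $(p-2,q-1)$. Write $Y=(\theta,w)\in\R^{2m-1}$ and $|Y|^2=\theta^2+|w|^2$. For $\sigma>0$ and $Y/\sigma$ small, let $h=\sum\Phi_{j\bar l}\,\dd z^j\dd\bar z^l$ be the pseudo-K\"ahler metric with potential:
\[
\Phi=|z|^2+|w|^2-\frac1{\sigma^2}\Big(\frac{\theta^4}{12}+\frac{\theta^2|w|^2}2\Big).
\]
Denote by $O_j$ polynomials in $Y/\sigma$ that vanish to order at least $j$. Since $\Phi_{z\bar z}=1-|Y|^2/(4\sigma^2)+O_4$, we have:
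\begin{equation}\label{eq:h}
h=\Big(1-\frac{|Y|^2}{4\sigma^2}+O_4\Big)\dd\sigma^2+|\dd Y|^2+O_2\,\dd\sigma\,\dd Y+O_2\,\dd Y\dd Y.
\end{equation}
For $u>0$ define:
\[
\varepsilon=e^{-1/(2u)},\qquad\tau=\varepsilon^{-2},\qquad t=u\varepsilon,\qquad\kappa=\frac{t'}t=\frac1u+\frac1{2u^2}.
\]
Then $t^2\dd\tau=-\dd u$ and $\kappa'+\kappa^2=1/(4u^4)$. Set $g=t^2(-\dd\tau^2+h)$.

With the canonical spin-c connection of $h$, the product $-\dd\tau^2+h$ has a parallel spinor annihilated by $\cN_0=\operatorname{span}(\dd z,\dd w_1,\ldots,\dd w_{m-1})$. Let $\psi$ be its rescaling as in Lemma~\ref{lem:conf}. The covector $\dd u$ is orthogonal to $\cN_0$, and $g(\dd u,\dd u)=-t^2$. For one of the two irreducible Clifford modules we therefore have $\dd u\cdot\psi=it\psi$. By Lemma~\ref{lem:conf}, $\psi$ solves \eqref{eq:K} with $\mu=0$ and $\alpha=t'$.

\emph{Step 2: extension of the metric.} As in the passage between Rosen and Brinkmann coordinates for plane waves, introduce $(v,y)\in\R\times\R^{2m-1}$ by:
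\[
Y=\frac yt,\qquad\sigma=\tau+\rho,\qquad\rho=-v-\frac\kappa2|y|^2.
\]
Let $M$ be the set where $|u|<\delta$ and $(v,y)$ lies in a Euclidean ball, with $\delta$ small. Extend $\varepsilon$, $t$ and $\alpha$ by zero to $u\leq0$. Let $\cP$ be the algebra of functions on $\{u>0\}$ of the form $u^{-j}G$ with $G\in C^\infty(M)$. Every element of $\varepsilon\cP$ extends smoothly by zero. We have $\rho\in\cP$ and $\sigma=\tau(1+\varepsilon^2\rho)$, with $1+\varepsilon^2\rho$ smooth and positive on $M$. Consequently $Y/\sigma\in\varepsilon\cP$, and:
\[
t\,\dd Y=\dd y-\kappa y\,\dd u,\qquad t\,\dd\sigma=-\frac{\dd u}t+t\,\dd\rho,\qquad\frac{\dd\sigma}\sigma=-\frac{\dd u}{u^2}+\dd\log(1+\varepsilon^2\rho).
\]
So $t\,\dd Y$ has coefficients in $\cP$, and $t\,\dd\sigma$ has coefficients in $\varepsilon^{-1}\cP$. The terms $O_2$ and $O_4$ in \eqref{eq:h} thus contribute to $g$ only coefficients in $\varepsilon\cP$. Modulo such coefficients, the remaining terms are:
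\begin{align*}
t^2(\dd\sigma^2-\dd\tau^2+|\dd Y|^2)&\equiv-2\,\dd u\,\dd\rho+|\dd y-\kappa y\,\dd u|^2=2\,\dd u\,\dd v+|\dd y|^2+(\kappa'+\kappa^2)|y|^2\dd u^2,\\
-t^2\frac{|Y|^2}{4\sigma^2}\dd\sigma^2&\equiv-\frac{|y|^2}{4u^4}\dd u^2.
\end{align*}
The singular terms cancel. Hence $g$ extends smoothly to $M$ by the flat metric $2\,\dd u\,\dd v+|\dd y|^2$ on $\{u\leq0\}$, and it has signature $(p,q)$.

\emph{Step 3: extension of the spinor.} Write $y_0=t\theta$ and $y_a=tw_a$ for $1\leq a<m$. On $\{u>0\}$, the bundle $\cN=\cN_0\oplus\C(\dd u,it)$ has the frame:
\begin{align*}
x_0&=(\dd u,it),\\
x_a&=t(\dd w_a,0)+\kappa y_ax_0=(\dd y_a,\ it'y_a),\\
x_m&=t(\dd z,0)+(t^{-1}+i\kappa y_0)x_0=(i\,\dd y_0+t\,\dd\rho,\ i-t'y_0).
\end{align*}
These sections extend smoothly to $\{u\leq0\}$ as $(\dd u,0)$, $(\dd y_a,0)$ and $(i\,\dd y_0,i)$. Since $r(x_m)$ has no zeros, $\cN_0=\cN\cap\ker r$ extends smoothly as well. On $\{u\leq0\}$ it is the parallel isotropic bundle spanned by $\dd u$ and the $\dd y_a$, so $\ell$ has parallel sections on $\{u<0\}$. Lemma~\ref{lem:glue} gives a solution $\psi$ on $M$ with $\mu=0$ and $\alpha=t'$.

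\emph{Step 4: mixing.} On $\{u<0\}$ the spinor is parallel, $\dd u\cdot\psi=0$ and $\dd y_0\cdot\psi=\pm\psi$. Let $f=b(u)y_0$, where $b\not\equiv0$ has compact support in $(-\delta,0)$. By Lemma~\ref{lem:conf}, $e^{f/2}\psi$ solves \eqref{eq:K} for $e^{2f}g$, with $\alpha=t'$ and $\mu=\pm e^{-f}b$. It is mixed.
\end{proof}

\subsection{Completeness}

In dimension three the fiber is a surface, so the K\"ahler condition is automatic and the construction can be made global. This shows that \cite[Cor.~1.3]{CGS} does not extend to Lorentzian signature.

\begin{prop}\label{prop:complete}
There is a geodesically complete Lorentzian three-manifold carrying a mixed spinor.
\end{prop}

\begin{proof}
Let $t(\tau)>0$ be smooth, equal to $1$ for $\tau\leq0$ and to $\tau^{-1/2}/\log\tau$ for large $\tau$. Let $F(\sigma)$ be smooth with $F'>0$, equal to $\sigma$ near $0$ and to $\sigma^{1/2}\log\sigma$ for large $\sigma$. In polar coordinates $(\sigma,y)$, the metric $h=\dd\sigma^2+F^2\dd y^2$ on $\R^2$ is complete. On $M_+=\R\times\R^2$, set:
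\[
g=t^2(-\dd\tau^2+h),\qquad u=\int_\tau^\infty t^2,\qquad v=\tau-\sigma.
\]
For large $\tau$, these are the functions $u$ and $t$ used above. Where $\sigma>0$ we have:
\[
g=2\,\dd u\,\dd v+t^2\dd v^2+t(\tau)^2F(\tau-v)^2\dd y^2.
\]
Near any point with $u=0$ we have $tF=(1-\varepsilon^2v)^{1/2}(1+u\log(1-\varepsilon^2v))$. So we can smoothly attach the region $\{u\leq0\}\times\R\times S^1$, with metric $2\,\dd u\,\dd v+\dd y^2$. The resulting manifold $M$ is homotopy equivalent to $M_+$, hence contractible.

As in Step 1 above, $M_+$ carries a solution with $\mu=0$ and $\alpha=\dd t/\dd u$, annihilated by $\dd\sigma+iF\dd y$. The frame $(\dd u,it)$, $(itF\dd y-t\,\dd v,i)$ of $\cN$ extends smoothly across $u=0$, so Lemma~\ref{lem:glue} extends the solution to $M$. We replace $g$ by $e^{2f}g$, where $f=b(u)\sin y$ and $b\not\equiv0$ is supported in $[-2,-1]$. As in Step 4, this produces a mixed spinor.

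It remains to extend a geodesic $\gamma$ defined on a bounded interval $[0,s_*)$. Put $E=g(\dot\gamma,\dot\gamma)$. In $\{u\leq0\}$ the geodesic equations are:
\[
(e^{2f}\dot u)^\cdot=0,\qquad(e^{2f}\dot v)^\cdot=Ef_u,\qquad(e^{2f}\dot y)^\cdot=Ef_y.
\]
The velocity stays bounded there, and $\dot u$ has constant sign. Thus a geodesic tangent to $\{u=0\}$ stays in it, and one that enters $\{u<0\}$ never leaves. We may therefore assume that $\gamma$ eventually lies in $M_+$.

The projection of $\gamma$ to $\R^2$ is then a reparametrized geodesic of $h$, with speed $c/t^2$ for a constant $c\geq0$, and $\dot u^2=c^2-Et^2$. So $u$ has a finite limit at $s_*$. If the limit is positive, $\gamma$ extends because $h$ is complete. If the limit is zero, then $c>0$, since otherwise $|\dot u|\leq Ct\leq Cu$ near $u=0$. In this case the arc length $\varsigma$ of the projection satisfies $\dd\varsigma/\dd\tau=1+O(t^2)$, and $\tau\to\infty$. By Clairaut's relation and $F'>0$:
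\[
\sigma\to\infty,\qquad\frac{\dd\sigma}{\dd\varsigma}=1+O(F^{-2}),\qquad\frac{\dd y}{\dd\varsigma}=O(F^{-2}).
\]
Hence $\sigma/\tau\to1$ and $F^{-2}=O(t^2)$, so that $\dd v/\dd\tau$ and $\dd y/\dd\tau$ are $O(t^2)$. Since $\dd u=-t^2\dd\tau$ and $\dot u$ is bounded, $\dot v$ and $\dot y$ are bounded. Thus $\gamma$ reaches a point of $\{u=0\}$ with bounded velocity, and it extends.
\end{proof}

\end{document}
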